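\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}

\title{On the Concavity of the Entropy\\ of Determinantal Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lyons conjectured that the Shannon entropy of a determinantal measure is a concave function of its kernel. Lyons and Steif conjectured that the entropy rate of a stationary determinantal process is a concave function of its Toeplitz symbol. We prove both statements on a convex region defined by a spectral condition with an absolute constant. In the stationary case, the region consists of all measurable symbols that stay within $\eps_0\rho(1-\rho)$ of their mean $\rho$, in every dimension and at every density. No smoothness is assumed, and the concavity is quantitatively strict. It follows that the conjectured inequalities hold for \emph{all} kernels and symbols at the output of one fixed binary symmetric channel of positive capacity. We do not decide the conjectures outside this region.
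\end{abstract}

\section{Introduction}

\subsection{The Concavity Conjectures}

Let $K$ be an $n\times n$ Hermitian matrix with $0\preceq K\preceq I$. The determinantal measure with kernel $K$ is the law on $x\in\{0,1\}^n$ for which $\E\prod_{i\in S}x_i=\det K_S$ for every set $S$ of sites, where $K_S$ is the principal submatrix~\cite{lyons}. By inclusion--exclusion, its probabilities are
\begin{equation}\label{eq:p}
p(x)=(-1)^{n-\sum_i x_i}\det\big(K-I+\diag(x)\big).
\end{equation}
Put $H(K)=-\sum_xp(x)\log p(x)$. Lyons conjectured in 2003 that $H$ is concave~\cite{lyons}; see also~\cite{icm}.

A measurable symbol $\varphi:\T^d\to[0,1]$ defines a stationary determinantal process on $\Z^d$. Its restriction to a box of side $N$ has the Toeplitz kernel $T_N(\varphi)=[\widehat\varphi(i-j)]$, and its entropy rate is
\[
h(\varphi)=\lim_{N\to\infty}N^{-d}H(T_N(\varphi)).
\]
The limit exists by subadditivity. These processes were studied by Shirai and Takahashi~\cite{st} and by Lyons and Steif, who conjectured that $h$ is concave~\cite[Sec.~9]{ls}.

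\subsection{Motivation}

The entropy rate is rarely available in closed form, so structural information about it is useful. Here are two consequences of concavity.

\smallskip
{\bf $i.$ Optimizing information rates.} When a determinantal source is sent through a binary symmetric channel, the output is again determinantal, and its symbol is an affine function of the input symbol. The information rate equals the output entropy rate minus a constant. Concavity therefore turns its maximization over a convex family of symbols into a convex problem.

\smallskip
{\bf $ii.$ Smoothing a symbol.} Translating $\varphi$ conjugates $T_N(\varphi)$ by a diagonal unitary matrix and leaves the process unchanged. If $H$ is concave on the convex hull of these conjugates for every $N$, Jensen's inequality gives $h(\varphi*\mu)\ge h(\varphi)$ for every probability measure $\mu$. In particular, Ces\`aro means then give upper bounds on $h(\varphi)$.

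\subsection{Contributions}

We show that the Hessian of $H$ is negative semidefinite near the diagonal kernels, uniformly in $n$. Continuity does not give this, even for fixed $n$, because at a diagonal kernel the Hessian vanishes in every off-diagonal direction. At nearby kernels the curvature in the entry $(i,j)$ can be exponentially small in $n$. Every error term must therefore be compared with a curvature whose size is unknown. There are two steps.
\begin{enumerate}
\item We write the Hessian as a Fisher information plus contributions from sets of two, three and four sites. The main two-site contribution is the mean square of an entry of a random resolvent.
\item We bound the other contributions by these same mean squares. The key estimate, Lemma~\ref{lem:key}, says that a resolvent entry controls a weighted average of the other entries in its column.
\end{enumerate}
Only square summability of the rows is used. This is what allows discontinuous symbols.

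\subsection{The Class $\mathcal K_\eps$}

\begin{defn}
For a Hermitian matrix $K$ with $0\le K_{ii}\le1$, put $\nu_i=K_{ii}(1-K_{ii})$ and $V=\diag(\nu_i)$, and let $\diag K$ be the diagonal part of $K$. For $0<\eps\le1$, we write $K\in\mathcal K_\eps$ if
\[
-\eps V\preceq K-\diag K\preceq\eps V .
\]
\end{defn}
Every such $K$ satisfies $0\preceq K\preceq I$. For each $n$ the class is convex, since $u\mapsto u(1-u)$ is concave. The diagonal is unrestricted, and complex entries are allowed.

\subsection{Main Results}

There are absolute constants $\eps_0,\kappa\in(0,1)$ for which the following results hold.

\begin{thm}\label{thm:finite}
Let $K_0,K_1\in\mathcal K_{\eps_0}$ have the same size, and put $A=K_1-K_0$. For $0\le s\le1$,
\[
H\big((1-s)K_0+sK_1\big)\ge(1-s)H(K_0)+sH(K_1)+\kappa s(1-s)\Big(\sum_iA_{ii}^2+\sum_{i\ne j}|A_{ij}|^4\Big).
\]
\end{thm}

The constants do not depend on the size, so the inequality passes to stationary processes.

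\begin{thm}\label{thm:stat}
Let $\varphi_0,\varphi_1:\T^d\to[0,1]$ be measurable, with means $\rho_0,\rho_1$. Suppose that $\|\varphi_i-\rho_i\|_\infty\le\eps_0\rho_i(1-\rho_i)$ for $i=0,1$. For $0\le s\le1$,
\begin{align*}
h\big((1-s)\varphi_0+s\varphi_1\big)\ge{}&(1-s)h(\varphi_0)+sh(\varphi_1)\\
&+\kappa s(1-s)\Big((\rho_1-\rho_0)^2+\sum_{m\ne0}|\widehat\varphi_1(m)-\widehat\varphi_0(m)|^4\Big).
\end{align*}
\end{thm}

The last result places no restriction on the input kernel.

\begin{thm}\label{thm:noise}
Let $0<\eta\le3\eps_0/16$. Pass a determinantal process through the binary symmetric channel with crossover probability $(1-\eta)/2$. For every $n$, the output entropy is strictly concave on the whole set $\{0\preceq K\preceq I\}$ of input kernels. For every $d$, the output entropy rate is strictly concave on the whole set of input symbols.
\end{thm}

\noindent{\bf Remark.} These theorems resolve the conjectures only in part. The unrestricted conjectures ask for concavity at $\eta=1$. The constant $\eps_0$ produced by the proof is small, and we have not evaluated it.

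\noindent{\bf Remark.} The exponent $4$ in Theorem~\ref{thm:finite} cannot be lowered; see Section~\ref{sec:ex}.

\smallskip
Concavity along rank-one directions is immediate, since \eqref{eq:p} is affine along them. This and other special configurations appear in a note of Gu~\cite{gu}. We know of no earlier result that treats all directions on an operator-norm neighborhood whose radius is independent of $n$. Several related results concern other properties. M\'esz\'aros~\cite{mes} proved convergence of normalized entropies under local limits. The Shepp--Olkin theorem of Hillion and Johnson~\cite{hj} gives concavity of the entropy of the \emph{number} of points as a function of the eigenvalues of $K$. Brunel et al.~\cite{bmru} studied the Fisher information of determinantal measures, including its null directions and exponentially small curvatures.

Rank-one resolvent updates and the closed-walk expansion of a log-determinant are standard tools. The cancellation in Lemma~\ref{lem:orth} is of the kind used for fluctuation averaging in random matrix theory~\cite{eky}. We prove all the estimates that we need.

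Section~\ref{sec:pre} collects identities for changing one coordinate of $x$. The theorems are proved in Section~\ref{sec:proofs}, apart from two lemmas proved in the appendices. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:con} lists what is left undecided.

\section{Preliminaries}\label{sec:pre}

We write $F\lesssim F'$ if $F$ is at most an absolute constant times $F'$, and $F\asymp F'$ if also $F'\lesssim F$. Throughout, $\eps$ is below a sufficiently small absolute constant. We fix $K\in\mathcal K_\eps$ with all $\nu_i>0$, and $\E$ denotes expectation under $p$.

\subsection{A Normalized Resolvent}

Put
\[
B=V^{-1/2}(K-\diag K)V^{-1/2},\qquad \theta_i=x_i-K_{ii},\qquad t_i=|\theta_i|\le1,\qquad \Theta=\diag(\theta_i).
\]
Then $\|B\|\le\eps$ and $K-I+\diag(x)=V^{1/2}(\Theta^{-1}+B)V^{1/2}$. Let $\pi=\prod_i\pi_i$ be the product law with means $K_{ii}$. By \eqref{eq:p},
\begin{equation}\label{eq:q}
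p(x)=\pi(x)\det(I+\Theta B),\qquad \pi_i(x_i)\,t_i=\nu_i .
\end{equation}
Define the random Hermitian matrices $C=B(I+\Theta B)^{-1}$ and $G=(\Theta^{-1}+B)^{-1}$. They satisfy
\begin{equation}\label{eq:C}
C=B-B\Theta C,\qquad G=\Theta-\Theta C\Theta .
\end{equation}
Set $\gamma_{ij}=|C_{ij}|$ and $g_{ij}=\E\gamma_{ij}^2$. Since $\|C\|\le2\eps$, for every $x$ and $i$ we have
\begin{equation}\label{eq:row}
\sum_j\gamma_{ij}^2\le4\eps^2 .
\end{equation}

\subsection{Flips and Mixed Differences}

Let $x^S$ be $x$ with the coordinates in $S$ flipped, and put $F^{(k)}(x)=F(x^{\{k\}})$. A $T$-\emph{fiber} is a set $\{x^S:S\subseteq T\}$. We write $t_T=\prod_{k\in T}t_k$.

A flip at $k$ adds $\sigma_k=1-2x_k$ to $\theta_k$. Note that $\sigma_k\theta_k=-t_k$ and $t_k+t_k^{(k)}=1$. The flip multiplies $\det(I+\Theta B)$ by $r_k=1+\sigma_kC_{kk}=1+O(\eps)$, and the Sherman--Morrison formula gives
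\begin{equation}\label{eq:flip}
C^{(k)}_{ij}=C_{ij}-\frac{\sigma_kC_{ik}C_{kj}}{r_k},\qquad C^{(k)}_{kj}=\frac{C_{kj}}{r_k}.
\end{equation}
In particular, $|C^{(k)}_{ij}-C_{ij}|\asymp\gamma_{ik}\gamma_{kj}$ and $\gamma_{kj}^{(k)}\asymp\gamma_{kj}$.

\begin{lem}\label{lem:flip}
The following hold.
\begin{enumerate}
\item[(a)] $(p\,t_k)^{(k)}\asymp p\,t_k$. Hence $\E[t_kF^{(k)}]\asymp\E[t_kF]$ for $F\ge0$.
\item[(b)] If $F\ge0$ and $F^{(k)}\asymp F$, then $\E[t_kF]\asymp\E[t_k^2F]\asymp\nu_k\E F$.
\item[(c)] For every $F$, we have $\E[\theta_kC_{kj}F]=\frac12\E[\theta_kC_{kj}(F-F^{(k)})]$. The same holds with $C_{jk}$ in place of $C_{kj}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from \eqref{eq:q}. For (b), sum first over $x_k$, using $\sum_{x_k}\pi_kt_k=2\nu_k$ and $\sum_{x_k}\pi_kt_k^2=\nu_k$. For (c), equations \eqref{eq:q} and \eqref{eq:flip} show that $p\,\theta_kC_{kj}$ changes sign under the flip at $k$.
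\end{proof}

For a set $T$ of sites, put $L_T(x)=\sum_{S\subseteq T}(-1)^{|S|}\log p(x^S)$. The \emph{weight} of a loopless multigraph on $T$ is the product of $\gamma_{ij}$ over its edges.

\begin{lem}\label{lem:walk}
For $i\ne j$, we have $L_{\{i,j\}}=-\sigma_i\sigma_j\gamma_{ij}^2(1+O(\eps))$. For $|T|=3$ or $4$, $|L_T|$ is at most an absolute constant times the sum of the weights of the following multigraphs on $T$.
\begin{itemize}
\item If $|T|=3$: the triangle and the doubled spanning trees.
\item If $|T|=4$: the $4$-cycles, the triangles with a doubled edge to the fourth vertex, and the doubled spanning trees.
\end{itemize}
\end{lem}
\begin{proof}
Let $W_{ij}=\sigma_iC_{ij}/r_i$ for $i\ne j$, and let $W_{ii}=0$. By \eqref{eq:q},
\[
\frac{p(x^S)}{p(x)}=\frac{\pi(x^S)}{\pi(x)}\Big(\prod_{i\in S}r_i\Big)\det(I+W_S).
\]
The logarithms of the first two factors are additive in $S$, so they cancel in $L_T$. This proves the case $|T|=2$.

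In general, expand $\log\det(I+W_S)$ in traces of powers. Inclusion--exclusion leaves only the closed walks that visit every vertex of $T$. The edges that such a walk uses an odd number of times form a simple graph with even degrees. On at most four vertices, this graph is empty, a triangle or a $4$-cycle. The walk therefore contains one of the listed multigraphs, each of which has at most six edges. Every further step contributes a factor of modulus at most $4\eps$, and there are at most $4^\ell$ walks of length $\ell$. Summing the geometric series completes the proof.
\end{proof}

\section{Proofs of Main Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:finite}}

We start with two lower bounds for $g_{ij}$.

\begin{lem}\label{lem:orth}
For all $i,j$, we have $|B_{ij}|^2+\sum_l\nu_l|B_{il}|^2g_{lj}\lesssim g_{ij}$.
\end{lem}
\noindent{\bf Proof.} See Appendix~\ref{app:orth}.

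\begin{lem}\label{lem:key}
For $i\ne j$, let $N_{ij}=\eps\gamma_{ij}+\sum_{k\notin\{i,j\}}t_k\gamma_{ik}^2\gamma_{kj}$. Then
\[
\E[t_it_jN_{ij}^2]\lesssim\eps^2\nu_i\nu_jg_{ij}.
\]
\end{lem}
\noindent{\bf Proof.} See Appendix~\ref{app:key}.

\smallskip
We will also use the two consequences
\begin{equation}\label{eq:cons}
\E[t_it_j\gamma_{ij}^2]\asymp\nu_i\nu_jg_{ij},\qquad
\sum_{k\notin\{i,j\}}\E[t_it_jt_k\gamma_{ik}^4\gamma_{kj}^2]\lesssim\eps^2\nu_i\nu_jg_{ij}.
\end{equation}
The first follows from Lemma~\ref{lem:flip}(b). For the second, Lemma~\ref{lem:flip}(b) lets us replace $t_k$ by $t_k^2$, and then the sum is at most $\E[t_it_jN_{ij}^2]$.

\begin{thm}\label{thm:hess}
If $\eps$ is sufficiently small, then for every Hermitian $A$,
\[
-\frac{d^2}{ds^2}H(K+sA)\Big|_{s=0}\gtrsim\sum_i\frac{A_{ii}^2}{\nu_i}+\sum_{i\ne j}g_{ij}|A_{ij}|^2 .
\]
\end{thm}

\begin{proof}
Put $Z=V^{-1/2}AV^{-1/2}$. The two sums in the statement are
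\[
\alpha=\sum_i\nu_iZ_{ii}^2,\qquad\beta=\sum_{i\ne j}\nu_i\nu_jg_{ij}|Z_{ij}|^2 .
\]
Primes denote derivatives in $s$ at $0$. By \eqref{eq:p}, $p''=p\,[(\tr GZ)^2-\tr(GZGZ)]$. Since $\sum_xp''=0$,
\begin{equation}\label{eq:H}
-H''=\sum_x\frac{(p')^2}{p}+\sum_{i,j,k,l}Z_{ij}Z_{kl}J_{ijkl},
\end{equation}
where $J_{ijkl}=\E[m\log p]$ and $m=G_{ji}G_{lk}-G_{jk}G_{li}$.

\smallskip
\emph{The Fisher information.} Let $F=\sum_iZ_{ii}x_i$, so that $\sum_xp'F=\alpha$. For $i\neq j$ we have $\operatorname{Cov}(x_i,x_j)=-\nu_i\nu_j|B_{ij}|^2$, and hence $\operatorname{Var}F\le(1+\eps^2)\alpha$. By the Cauchy--Schwarz inequality, the first sum in \eqref{eq:H} is at least $\alpha/2$.

\smallskip
\emph{Reduction to mixed differences.} The minor $m$ vanishes if $i=k$ or $j=l$. Assume from now on that $i\ne k$ and $j\ne l$, and let $T=\{i,j,k,l\}$. By Jacobi's identity, $m\det(\Theta^{-1}+B)$ is, up to a fixed sign, a minor of $\Theta^{-1}+B$ containing no diagonal entry indexed by $T$. By \eqref{eq:p}, $p\,m$ therefore changes sign under a flip at any site of $T$. Thus
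\[
J_{ijkl}=2^{-|T|}\,\E[mL_T],
\]
and $p\,mL_T$ is constant on each $T$-fiber. This gives the following rule. If $F\ge0$ and every $T$-fiber contains \emph{one} point at which $|mL_T|\lesssim F$, then $|J_{ijkl}|\lesssim\E F$.

We bound $m$ by \eqref{eq:C} and $L_T$ by Lemma~\ref{lem:walk}. In the rest of this proof, the letters $a,\dots,f$ denote edge weights, and differently named summation indices are distinct.

\smallskip
\emph{Case 0: $i\ne j$ and $(k,l)=(j,i)$.} Here $m=-\theta_i\theta_j(1+O(\eps))$, so $mL_T\asymp t_it_j\gamma_{ij}^2$. By \eqref{eq:cons}, these terms contribute at least a positive constant times $\beta$.

We show that each remaining case contributes $O(\eps^2)(\alpha+\beta)$.

\smallskip
\emph{Case 1: $i=j$ and $k=l$.} Here $|J|\lesssim\E[t_it_k\gamma_{ik}^2]$. Use $|Z_{ii}Z_{kk}|\le Z_{ii}^2+Z_{kk}^2$, the bound \eqref{eq:row}, and $\E t_i=2\nu_i$. The total is $O(\eps^2\alpha)$.

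\smallskip
\emph{Case 2: exactly one pair is diagonal.} Say $k=l$, so that $i,j,k$ are distinct. Let $a=\gamma_{ij}$, $c=\gamma_{jk}$ and $e=\gamma_{ik}$. At a point of the fiber that maximizes $a$, formula \eqref{eq:flip} gives $ce\lesssim a$. At that point $|m|\lesssim t_Ta$ and
\[
|L_T|\lesssim ace+a^2c^2+a^2e^2+c^2e^2\lesssim a(c^2+e^2).
\]
Hence $|J|\lesssim\E[t_Ta^2(c^2+e^2)]$. Use $|Z_{ij}Z_{kk}|\le|Z_{ij}|^2+Z_{kk}^2$. By \eqref{eq:row} and \eqref{eq:cons}, the total is $O(\eps^2\beta+\eps^4\alpha)$.

\smallskip
\emph{Case 3: neither pair is diagonal and $|T|=3$.} After exchanging the pairs if necessary, $k=j$. Let $a=\gamma_{ij}$, $b=\gamma_{jl}$ and $d=\gamma_{il}$. At a point of the fiber that maximizes $d$, we have $ab\lesssim d$ and $|m|\lesssim t_Td$. At that point,
\[
|mL_T|\lesssim t_T(abd^2+a^2d^3+b^2d^3)\le t_T(ad+bd^2)(bd+ad^2).
\]
By \eqref{eq:row} and \eqref{eq:cons},
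\[
\sum_l\E[t_T(ad+bd^2)^2]\lesssim\eps^2\nu_i\nu_jg_{ij},\qquad
\sum_i\E[t_T(bd+ad^2)^2]\lesssim\eps^2\nu_j\nu_lg_{jl}.
\]
By the Cauchy--Schwarz inequality, the total is $O(\eps^2\beta)$.

\smallskip
\emph{Case 4: $|T|=4$.} Let
\[
a=\gamma_{ij},\quad b=\gamma_{kl},\quad c=\gamma_{jk},\quad d=\gamma_{il},\quad e=\gamma_{ik},\quad f=\gamma_{jl}.
\]
All six are at most $1$, and $|m|\le t_T(ab+cd)$. We work at a point of the fiber that maximizes $e$. Flipping $j$ or $l$ shows that
\begin{equation}\label{eq:max}
ac+bd\lesssim e
\end{equation}
at this point.

Call a monomial $U$ in $a,\dots,f$ \emph{left admissible} if $\sum_{k,l}\E[t_TU^2]\lesssim\eps^2\nu_i\nu_jg_{ij}$. Define \emph{right admissible} by exchanging the roles of $(i,j)$ and $(k,l)$. Multiplying by further edge weights preserves admissibility. The following monomials are admissible.
\begin{center}
\begin{tabular}{l|l}
left admissible & right admissible\\\hline
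a spanning tree containing $a$ & a spanning tree containing $b$\\
$c^2e\,y$ with $y\in\{b,d,f\}$ & $d^2e\,y$ with $y\in\{a,c,f\}$\\
$d^2f\,y$ with $y\in\{b,c,e\}$ & $c^2f\,y$ with $y\in\{a,d,e\}$\\
$cd\sqrt{ef}$, and hence $cdef$ & $cd\sqrt{ef}$, and hence $cdef$
\end{tabular}
\end{center}
We verify the left column; the right one follows by relabeling. For a tree, sum successively over its leaves in $\{k,l\}$ using \eqref{eq:row}, and apply the first part of \eqref{eq:cons}. For $c^2ey$, sum $y^2$ over $l$ and apply the second part of \eqref{eq:cons}. The monomial $d^2fy$ is treated in the same way, summing first over $k$. Finally,
\[
\sum_{k,l}t_kt_l\,(c^2e)(d^2f)\le N_{ji}N_{ij},
\]
so Lemma~\ref{lem:key} gives the last row.

We claim that $ab$ or $cd$, multiplied by any weight in Lemma~\ref{lem:walk}, is $\lesssim UU'$ for a left admissible $U$ and a right admissible $U'$. The relabeling $i\leftrightarrow j$, $k\leftrightarrow l$ exchanges $c$ with $d$ and $e$ with $f$, and preserves each column of the table. The relabeling $i\leftrightarrow k$, $j\leftrightarrow l$ exchanges $a$ with $b$ and $c$ with $d$, and exchanges the columns. Together they carry the triangle $ace$ to every other triangle, so it is the only triangle that we need to consider.

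In the next table $y\in\{b,d,f\}$, and each product has its left admissible factor first.
\begin{center}
\begin{tabular}{c|c|c}
weight & multiplied by $ab$ & multiplied by $cd$\\\hline
$abcd$ & $(abc)(abd)$ & $(acd)(bcd)$\\
$abef$ & $(abe)(abf)$ & $(acd)(bef)$\\
$cdef$ & $(acd)(bef)$ & $(cd\sqrt{ef})(cd\sqrt{ef})$\\
$ace\,y^2$ & $(acy)(abe\,y)$ & $(acy)(cde\,y)$
\end{tabular}
\end{center}
It remains to treat the weights $\tau^2$, where $\tau$ is a spanning tree. We have $ab\,\tau^2=(a\tau)(b\tau)$, and these factors contain spanning trees through $a$ and $b$, respectively. For $cd\,\tau^2$, the sixteen trees fall into four groups of four.
\begin{itemize}
\item If $\tau$ contains both $a$ and $b$, use $cd\,\tau^2\le\tau\cdot\tau$.
\item If $\tau$ contains $a$ but not $b$, use $\tau\cdot(cd\,\tau)$. For $\tau=ade$, $acf$ and $aef$, the second factor is at most $d^2e\,c$, $c^2f\,d$ and $cdef$, respectively. For $\tau=acd$, it is $\lesssim d^2e\,c$ by \eqref{eq:max}.
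\item If $\tau$ contains $b$ but not $a$, apply the second relabeling, which preserves \eqref{eq:max}.
\item For $\tau=cde$, use $(c^2e\,d)(d^2e\,c)$. For $\tau=cef$, use $(c^2e\,f)(cdef)$. The first relabeling gives the trees $cdf$ and $def$.
\end{itemize}
This proves the claim. Hence $|J_{ijkl}|$ is bounded, up to a constant, by a fixed finite sum of terms $\E[t_TUU']$. Since $|Z_{ij}Z_{kl}|UU'\le|Z_{ij}|^2U^2+|Z_{kl}|^2U'^2$, the total in Case 4 is $O(\eps^2\beta)$.

For small $\eps$, the Fisher information and Case 0 absorb Cases 1--4.
\end{proof}

Now fix $\eps_0$ so that Theorem~\ref{thm:hess} holds with $\eps=\eps_0$. By mixing $K_0$ and $K_1$ with $I/2$ and passing to the limit, we may assume that their diagonal entries lie in $(0,1)$. Then Theorem~\ref{thm:hess} applies at every $K_u=K_0+uA$, $0\le u\le1$. Lemma~\ref{lem:orth} gives $g_{ij}\gtrsim|B_{ij}|^2\ge|K_{ij}|^2$ for $i\ne j$. Therefore
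\[
-\frac{d^2}{du^2}H(K_u)\gtrsim\sum_iA_{ii}^2+\sum_{i\ne j}|(K_u)_{ij}|^2|A_{ij}|^2 .
\]
The difference $H(K_s)-(1-s)H(K_0)-sH(K_1)$ is the integral of the left side against
\[
\min(s,u)\big(1-\max(s,u)\big)\ge s(1-s)\,u(1-u).
\]
For complex $z,z'$ we have $\int_0^1u(1-u)|z+uz'|^2du\ge|z'|^2/120$. Theorem~\ref{thm:finite} follows. \qed

\subsection{Proof of Theorem \ref{thm:stat}}

The matrix $T_N(\varphi_i)$ has constant diagonal $\rho_i$, and $\|T_N(\varphi_i)-\rho_iI\|\le\|\varphi_i-\rho_i\|_\infty$. It therefore belongs to $\mathcal K_{\eps_0}$ for every $N$. Apply Theorem~\ref{thm:finite} and divide by $N^d$. The off-diagonal sum becomes
\[
\sum_{m\ne0}|\widehat\varphi_1(m)-\widehat\varphi_0(m)|^4\prod_{q=1}^d\Big(1-\frac{|m_q|}{N}\Big)_+ .
\]
Let $N\to\infty$ and use monotone convergence. \qed

\subsection{Proof of Theorem \ref{thm:noise}}

The channel output $x'$ satisfies
\[
\E\prod_{i\in S}x_i'=\E\prod_{i\in S}\Big(\eta x_i+\frac{1-\eta}2\Big)=\det K'_S,\qquad K'=\eta K+\frac{1-\eta}2I .
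\]
Both $K$ and $\diag K$ lie between $0$ and $I$, so $\|K'-\diag K'\|\le\eta$. Moreover, $K'_{ii}(1-K'_{ii})\ge(1-\eta^2)/4\ge3/16$. Thus the injective affine map $K\mapsto K'$ takes values in $\mathcal K_{\eps_0}$. The same estimates show that $\eta\varphi+(1-\eta)/2$ satisfies the hypothesis of Theorem~\ref{thm:stat}. The result follows from Theorems~\ref{thm:finite} and~\ref{thm:stat}. \qed

\section{Examples}\label{sec:ex}

\subsection{$n=2$, $K_{11}=K_{22}=\frac12$, $K_{12}=z$}

The probabilities are $\frac14\pm|z|^2$, each occurring twice. Hence $H=\log4-8|z|^4+O(|z|^8)$. On the segment from $-z$ to $z$, the midpoint gain is of order $|z|^4$. The exponent in Theorem~\ref{thm:finite} is therefore sharp.

\subsection{$\varphi(u)=\frac12+2\eta\cos2\pi u$, $0<8\eta\le\eps_0$}

Here $B$ is tridiagonal with $\|B\|\le8\eta$, and the Neumann series gives $\gamma_{ij}\le2(8\eta)^{|i-j|}$. Suppose that $A$ is supported on the entries $(i,j)$ and $(j,i)$, with $i\ne j$. Then both sums in \eqref{eq:H} are $O(g_{ij}|A_{ij}|^2)$. The curvature thus decays exponentially in $|i-j|$. This is why the right side of Lemma~\ref{lem:key} must involve $g_{ij}$ itself.

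\subsection{$\varphi=\frac12+\eta(1_S-\frac12)$, $0<2\eta\le\eps_0$}

Theorem~\ref{thm:stat} applies for every measurable $S\subseteq\T^d$. When $S$ is a proper arc, the process is a noisy discrete sine process. The Fourier coefficients of $\varphi$ are then not absolutely summable, so the absolute row sums of $T_N(\varphi)$ are unbounded for every $\eta>0$. A condition of diagonal dominance would exclude this example.

\section{Conclusions}\label{sec:con}

We have established the entropy concavity conjectures of Lyons and of Lyons and Steif under a spectral condition that is uniform in the size, the dimension and the density. The argument uses the smallness of $\eps$ to absorb the three-site and four-site terms. It gives no information near nondiagonal projection kernels, and the unrestricted conjectures are not decided here. A natural next case is that of all symbols with $0\le\varphi\le\eta$ for a small absolute constant $\eta$, where points are rare but can be strongly correlated.

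\appendices

\section{Proof of Lemma \ref{lem:orth}}\label{app:orth}

Fix $i$ and $j$, and write $v_l=C_{lj}$ and $u_l=B_{il}$. By \eqref{eq:C}, $v_i=B_{ij}-\sum_lu_l\theta_lv_l$. By Lemma~\ref{lem:flip}(c), $\E[\theta_lv_l]=0$. Hence
\begin{equation}\label{eq:g}
g_{ij}=|B_{ij}|^2+\E\Big|\sum_lu_l\theta_lv_l\Big|^2 .
\end{equation}
By Lemma~\ref{lem:flip}(b), the diagonal terms of the square add up to $\asymp\sum_l\nu_l|u_l|^2g_{lj}$.

For the cross terms, let $l\ne m$, $\gamma=\gamma_{lm}$ and $F=t_l|v_l|^2/r_l$. Apply Lemma~\ref{lem:flip}(c) at $l$, then \eqref{eq:flip}, and then Lemma~\ref{lem:flip}(c) at $m$. This gives
\[
\E[\theta_lv_l\,\theta_m\overline{v}_m]=-\tfrac12\E[\theta_mC_{lm}F]=-\tfrac14\E[\theta_mC_{lm}(F-F^{(m)})].
\]
By \eqref{eq:flip},
\[
|v_l^{(m)}-v_l|\lesssim\gamma|v_m|,\qquad |r_l^{(m)}-r_l|\lesssim\gamma^2,\qquad \gamma|v_l|\lesssim|v_m|+|v_m^{(l)}|.
\]
Therefore
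\[
\big|\E[\theta_lv_l\,\theta_m\overline v_m]\big|
\lesssim\E\Big[t_lt_m\gamma^2\big(|v_l||v_m|+|v_l^{(m)}||v_m|+|v_l||v_m^{(l)}|\big)\Big]
\lesssim\E\big[t_lt_m\gamma^2|v_l||v_m|\big].
\]
The last step uses Lemma~\ref{lem:flip}(a). Indeed, $\gamma$ and $|v_m|$ change by bounded factors under the flip at $m$, and so do $\gamma$ and $|v_l|$ under the flip at $l$.

Now use $|u_lv_l||u_mv_m|\le|u_lv_l|^2+|u_mv_m|^2$ and \eqref{eq:row}. The sum of the cross terms in \eqref{eq:g} has modulus
\[
\lesssim\eps^2\sum_l|u_l|^2\,\E[t_l|v_l|^2]\lesssim\eps^2\sum_l\nu_l|u_l|^2g_{lj}.
\]
For small $\eps$, the diagonal terms absorb this. \qed

\section{Proof of Lemma \ref{lem:key}}\label{app:key}

Here $n\ge2$. Each $C_{kl}(x)$ is a real-analytic function of $B$ that is not identically zero, and the desired inequality is preserved under limits. We may therefore assume that $C_{kl}(x)\ne0$ for all $k,l,x$.

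Fix $j$. Define a nonnegative matrix $\Gamma$ and a positive vector $w$, both depending on $x$, by
\[
\Gamma_{km}=\gamma_{km}^2t_m,\qquad w_k=\gamma_{kj}+(\Gamma w)_k .
\]
The row sums of $\Gamma$ are at most $4\eps^2$, so $w$ is given by a convergent Neumann series. Inequalities and square roots of vectors are taken entrywise. We have $\Gamma w\le w$, and the Cauchy--Schwarz inequality gives $\Gamma\sqrt w\le2\eps\sqrt w$. Hence $R=\sum_{s\ge0}(2\Gamma)^s$ satisfies
\begin{equation}\label{eq:R}
R\mathbf 1\lesssim\mathbf 1,\qquad R\sqrt w\lesssim\sqrt w .
\end{equation}
We first control the change of $w$ under a flip.

\begin{lem}\label{lem:w}
We have $w_l^{(l)}\asymp w_l$. Moreover, $\zeta_{kl}=|w_k^{(l)}-w_k|/\sqrt{w_kw_l}$ satisfies $\sum_lt_l\zeta_{kl}^2\lesssim1$ for every $k$ and $x$.
\end{lem}
\begin{proof}
Fix $l$, and put $D_k=|w_k^{(l)}-w_k|$ and $\omega=w_l+w_l^{(l)}$. Then
\[
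w_k^{(l)}-w_k=(\gamma_{kj}^{(l)}-\gamma_{kj})+\big(\Gamma(w^{(l)}-w)\big)_k+\big((\Gamma^{(l)}-\Gamma)w^{(l)}\big)_k .
\]
The first term is $O(\gamma_{kl}\gamma_{lj})=O(\gamma_{kl}\omega)$. By \eqref{eq:flip},
\[
|\Gamma^{(l)}_{km}-\Gamma_{km}|\lesssim\gamma_{kl}\gamma_{lm}\big(\gamma_{km}^{(l)}+\gamma_{kl}\gamma_{lm}\big)t_m^{(l)}+\gamma_{kl}^2\,1_{m=l}.
\]
Use $\gamma_{lm}\asymp\gamma_{lm}^{(l)}$, the Cauchy--Schwarz inequality, and $\Gamma^{(l)}w^{(l)}\le w^{(l)}$. The third term then has modulus
\[
\lesssim\gamma_{kl}\sqrt{\omega(w_k+D_k)}+\gamma_{kl}^2\omega .
\]
Any constant multiple of $\gamma_{kl}\sqrt{\omega D_k}$ is at most $D_k/2+O(\gamma_{kl}^2\omega)$. So there is an absolute constant $c_1$ such that
\begin{equation}\label{eq:D}
D_k\le2(\Gamma D)_k+c_1\gamma_{kl}\big(\sqrt{\omega w_k}+\omega\big).
\end{equation}
Iterating \eqref{eq:D}, and using $\gamma_{kl}\le2\eps$ and \eqref{eq:R}, gives $D_k\lesssim\eps(\sqrt{\omega w_k}+\omega)$. At $k=l$ this yields $D_l\lesssim\eps\omega$, which proves the first assertion.

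We may now replace $\omega$ by $w_l$ in \eqref{eq:D}, after increasing $c_1$. Put
\[
q_k=\Big(\sum_lt_l\,|w_k^{(l)}-w_k|^2/w_l\Big)^{1/2}.
\]
Multiply \eqref{eq:D} by $\sqrt{t_l/w_l}$ and take the $\ell^2$ norm in $l$. Minkowski's inequality, \eqref{eq:row} and $\Gamma w\le w$ give $q\le2\Gamma q+c_2\sqrt w$ for an absolute constant $c_2$. By \eqref{eq:R}, $q\lesssim\sqrt w$. This is the second assertion.
\end{proof}

Next fix any site $i$, possibly equal to $j$, and put
\[
u_l=B_{il},\qquad X_k=C_{ik},\qquad \mu_k=t_kw_k,\qquad
Q=(\Gamma w)_i=\sum_k\mu_k|X_k|^2,\qquad S=\Big(\sum_lt_l|u_l|^2w_l^2\Big)^{1/2}.
\]
We claim that
\begin{equation}\label{eq:QS}
\E Q^2\lesssim\eps^2\,\E S^2 .
\end{equation}
By \eqref{eq:C}, $X_k=u_k-\sum_lu_l\theta_lC_{lk}$. Substitute this for the factor $X_k$ in $Q^2=\sum_kX_k\,\mu_k\overline X_kQ$, and apply Lemma~\ref{lem:flip}(c). Since $\sum_k\mu_k|u_k||X_k|\le2\eps S$, we obtain
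\begin{equation}\label{eq:parts}
\E Q^2\le2\eps\,\E[QS]+\sum_l|u_l|\,\E[t_lF_l],\qquad
F_l=\sum_k\gamma_{lk}\big|\mu_kX_kQ-(\mu_kX_kQ)^{(l)}\big| .
\end{equation}
Define $\xi_l\ge0$ by $\xi_l^2=|X_l|^2+\sum_k\zeta_{kl}^2|X_k|^2$. By Lemma~\ref{lem:w} and \eqref{eq:row},
\begin{equation}\label{eq:xi}
\sum_lt_l\xi_l^2\lesssim\eps^2 .
\end{equation}

We bound $F_l$ at a point of each $\{l\}$-fiber where $Q^{(l)}\le Q$. One of $t_l$ and $t_l^{(l)}$ is at least $1/2$, and $w_l|X_l|^2$ changes by a bounded factor under the flip at $l$. At the chosen point we therefore have
\begin{equation}\label{eq:Xl}
w_l|X_l|^2\lesssim Q .
\end{equation}
We also have $|X_k^{(l)}-X_k|\lesssim|X_l|\gamma_{lk}$ and $|\mu_l^{(l)}-\mu_l|\lesssim w_l$, while $|\mu_k^{(l)}-\mu_k|=t_k\zeta_{kl}\sqrt{w_kw_l}$ for $k\ne l$. The Cauchy--Schwarz inequality and $\Gamma w\le w$, the latter used at both points of the fiber, give
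\begin{align*}
Y_1&:=\sum_k\gamma_{lk}\mu_k|X_k|\le\sqrt{w_lQ},\\
Y_2&:=\sum_k\gamma_{lk}|X_k|\,|\mu_k^{(l)}-\mu_k|\lesssim w_l\xi_l,\\
Y_3&:=\sum_k\gamma_{lk}^2\mu_k^{(l)}\lesssim w_l,\\
Y_4&:=\sum_k|X_k|^2\,|\mu_k^{(l)}-\mu_k|\lesssim\xi_l\sqrt{w_lQ}+w_l|X_l|^2 .
\end{align*}
Together with \eqref{eq:Xl} and $|X_l|\le\xi_l$, these imply
\begin{align*}
\sum_k\gamma_{lk}\big|\mu_kX_k-(\mu_kX_k)^{(l)}\big|&\lesssim Y_2+|X_l|Y_3\lesssim w_l\xi_l,\\
|Q-Q^{(l)}|&\lesssim Y_4+|X_l|(Y_1+Y_2)+|X_l|^2Y_3\lesssim\xi_l\sqrt{w_lQ}.
\end{align*}
Hence, at the chosen point,
\[
F_l\lesssim Y_1|Q-Q^{(l)}|+w_l\xi_lQ^{(l)}\lesssim Qw_l\xi_l .
\]
Both $F_l$ and $p\,t_l$ change by bounded factors under the flip at $l$. It follows that $\E[t_lF_l]\lesssim\E[t_lQw_l\xi_l]$. By \eqref{eq:xi}, $\sum_lt_l|u_l|w_l\xi_l\lesssim\eps S$. Thus \eqref{eq:parts} gives $\E Q^2\lesssim\eps\,\E[QS]$, which proves \eqref{eq:QS}.

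Let $\Lambda=\max_l(\E w_l^2/g_{lj})^{1/2}$, which is finite. By Lemmas~\ref{lem:flip}(b), \ref{lem:w} and~\ref{lem:orth},
\[
\E S^2\lesssim\sum_l\nu_l|u_l|^2\,\E w_l^2\lesssim\Lambda^2g_{ij}.
\]
Since $w_i=\gamma_{ij}+Q$ and $i$ was arbitrary, \eqref{eq:QS} gives $\Lambda\le1+O(\eps)\Lambda$. So $\Lambda\le2$ for small $\eps$, and $\E Q^2\lesssim\eps^2g_{ij}$.

Finally, let $i\ne j$. Then $N_{ij}\le\eps\gamma_{ij}+Q$, and hence $\E N_{ij}^2\lesssim\eps^2g_{ij}$. By \eqref{eq:flip} and \eqref{eq:row},
\[
N_{ij}^{(i)}\lesssim N_{ij}+\gamma_{ij}\sum_k\gamma_{ik}^3\lesssim N_{ij},\qquad
N_{ij}^{(j)}\lesssim N_{ij}+\gamma_{ij}^2\sum_k\gamma_{jk}^3\lesssim N_{ij}.
\]
These bounds hold at every $x$, so $N_{ij}$ changes by bounded factors under both flips. Two applications of Lemma~\ref{lem:flip}(b) give
\[
\E[t_it_jN_{ij}^2]\asymp\nu_i\nu_j\,\E N_{ij}^2\lesssim\eps^2\nu_i\nu_jg_{ij},
\]
as required. \qed

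\end{document}
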